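# Enumeration and Scaling Limits of Random Unlabelled Graphs with Given Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of unlabelled graphs with any bounded degree sequence in which the number of vertices of degree at least three tends to infinity. We also describe the phase transition of a uniformly chosen such graph, which does not follow the Molloy–Reed criterion. It occurs when the number of vertices of degree at least three has order $\sqrt{n_2}$, where $n_2$ counts the vertices of degree two. At the critical point the largest components have order $n_2^{5/6}$ vertices, their diameter has order $n_2^{2/3}$, and the scaling limit is a continuum random graph. For connected graphs, the same method yields the asymptotic number of isomers of a molecular formula with linearly many rings.

## 1. Introduction and main results

Fix $\Delta\ge3$. Any vector $\mathbf n=(n_1,\dots,n_\Delta)$ with $\sum_i in_i$ even specifies a family of simple graphs, namely those on $n=\sum_i n_i$ vertices with $n_i$ vertices of degree $i$. We consider these graphs up to isomorphism. Let $u(\mathbf n)$ be their number, and let $\mathsf U$ be a uniformly chosen one.

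The labelled counterpart is among the best understood models of random graphs. Bender and Canfield [3] found the asymptotic number of labelled graphs with given bounded degrees. Molloy and Reed [16] showed that the sign of $\sum_i i(i-2)n_i$ decides whether there is a giant component; see [12] for arbitrary degrees. At the critical point, the components converge to continuum random graphs [1, 4].

The unlabelled theory goes back to Pólya [19] and is well developed for trees. After work of Marckert and Miermont [14] and Haas and Miermont [11], Panagiotou and Stufler [18] obtained the scaling limit of Pólya trees with arbitrary degree restrictions. They showed that such a tree is a large Galton–Watson tree with small decorations. Similar descriptions hold for other tree-like classes [20], and unlabelled cubic planar graphs were counted recently [21]. For general graphs with given degrees, Bollobás [5] settled the regular case, and McKay and Wormald [15] treated further sequences for which almost all labelled graphs are asymmetric. For bounded degrees, asymmetry requires $n_1=o(\sqrt n)$ and $n_2=o(n)$ [7]. To our knowledge, neither $u(\mathbf n)$ nor the shape of $\mathsf U$ was known outside this range.

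Our first result removes all restrictions on $n_1$ and $n_2$. Call a vertex of degree at least three a *branch vertex*, and set
$$M=\sum_{i\ge3}in_i,\qquad \nu=\frac1M\sum_{i\ge3}i(i-1)n_i,\qquad \gamma=\prod_{i\ge3}n_i!\,i!^{\,n_i}.$$
For integers $b\ge0$ and $0\le L\le M$ with $L\equiv M \pmod 2$, put $J=(M+L)/2$, $p=1-L/M$, $y=b/(b+J)$, and
$$N(L,b)=\binom ML(M-L-1)!!\binom{b+J-1}{b},$$
$$\Lambda(L,b)=(2y^2-1)\Big(\frac{p\nu}2+\frac{p^2\nu^2}4\cdot\frac{1-y}{1+y}\Big)+\frac{\nu L^2}{2M}\cdot\frac{1-y}{1+y}.$$
Finally, let $R(q,r)=[z^r]\prod_{i=1}^q(1-z^i)^{-1}\prod_{i\ge3}(1-z^i)^{-1}$, with $R(q,r)=0$ if $q<0$ or $r<0$.

**Theorem 1.1.** *As $M\to\infty$, uniformly in $\mathbf n$,*
$$u(\mathbf n)\sim\frac1\gamma\sum_{L,b}N(L,b)\,R\Big(\frac{n_1-L}2,\,n_2-b\Big)\,e^{\Lambda(L,b)}.\tag{1.1}$$
*If $n_2=O(M)$ and $n_1/\sqrt M\to\infty$, then, with $y=2n_2/(M+2n_2)$,*
$$u(\mathbf n)\sim\frac{(M/e)^{M/2}}{\sqrt2\,\gamma}\binom{n_2+M/2-1}{n_2}\frac{\exp\big(\sqrt{M+2n_2}-n_2/M-1/4+\Lambda_0\big)}{\prod_{i\ge1}(1-y^i)\prod_{i\ge3}(1-y^i)},\tag{1.2}$$
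*where $\Lambda_0=(2y^2-1)\big(\frac\nu2+\frac{\nu^2(1-y)}{4(1+y)}\big)+\frac{\nu}{2(1+y)}$.*

The right side of (1.2) does not depend on $n_1$, because almost all leaves of $\mathsf U$ lie in isolated edges. Isolated vertices play a similar role in unlabelled graphs with a given number of edges [13]. As a consequence, $\mathsf U$ is far from being a decorated labelled graph with similar degrees, and it has a phase transition of its own. Let $\mathcal C_1$ be its largest component, and define the decreasing function
$$\psi(p)=\frac{\pi^2(1-p)^4}{3p^2}+\frac{(2-p)(1-p)^2}{2p},\qquad 0<p<1.$$

**Theorem 1.2.** *Let $M\to\infty$.*

1. *If $n_2=o(M^2)$, then $|\mathcal C_1|=(1+o_p(1))(n-n_1)$.*
2. *If $M^2=o(n_2)$, then $|\mathcal C_1|=o_p(n_2)$.*
3. *Suppose that $M/\sqrt{n_2}\to c\in(0,\infty)$, that $n_1/\sqrt{n_2}\to a\in[0,\infty]$, and that $in_i/M\to\varrho_i$ for $i\ge3$. Then $|\mathcal C_1|/n_2$ converges in probability to a constant. This constant is positive if and only if $p(a,c)\lim\nu>1$, where $p(a,c)$ is defined through (5.1). For $a=\infty$, the number $p(a,c)$ is the root of $\psi(p)=c^{-2}$.*

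Every sequence with $M\to\infty$ has a subsequence covered by one of these cases. As an example, take $\Delta=3$ with $n_1$ and $n_2$ of order $n$. A labelled graph needs $n_3>n_1/3$ to have a giant component. An unlabelled graph acquires one already at
$$n_3=\big(3\pi^2/4+27/8\big)^{-1/2}\sqrt{n_2}\approx0.3046\sqrt{n_2}.$$

Our next result gives the scaling limit at this transition.

**Theorem 1.3.** *Let $n_2\to\infty$ and $n_1\ge n_2^{3/4}$. Suppose that the ratios $in_i/M$, $i\ge3$, converge, and that for some $\lambda\in\mathbb R$*
$$M=\sqrt{n_2/\psi(1/\nu)}\,\big(1+(\lambda+o(1))n_2^{-1/6}\big).$$
*Then $|\mathcal C_1|=\Theta_p(n_2^{5/6})$. Let $\mathcal C_*$ be the component with the most branch vertices. Then $n_2^{-2/3}\mathcal C_*$ converges in distribution, in the Gromov–Hausdorff sense, to a constant multiple of one of the continuum random graphs in Theorem 2.2.*

We finally turn to connected graphs, and to the question that motivated Pólya: how many isomers does a molecular formula have? Fix elements $1,\dots,r$ with valences $d_1,\dots,d_r\ge1$, at least one equal to $1$ and at least one greater than $2$. A *molecule* with formula $\mathbf m=(m_1,\dots,m_r)$ is a connected loopless multigraph with $m_i$ vertices of colour $i$, each of degree $d_i$. Let $I(\mathbf m)$ count these molecules up to isomorphism. Their number of edges minus vertices is $k=\frac12\sum_i(d_i-2)m_i$, which we assume to be an integer. Pólya's asymptotic results concern fixed $k$. Goldberg and Jerrum [10] gave a polynomial-time sampler for all $k$.

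Let $Z_j$ be the cycle index of the symmetric group on $j$ letters, and write $\mathbf z^j=(z_1^j,\dots,z_r^j)$. Define power series by
$$w_j(\mathbf z)=\sum_{i:\,d_i\ge j}z_iZ_{d_i-j}\big(A(\mathbf z),A(\mathbf z^2),\dots\big),\qquad A=w_1,\qquad \Phi=2\sum_{j\ge2}\frac{w_j}{j!}.$$
Thus $A$ counts Pólya trees whose atoms have the prescribed valences, with one free bond at the root.

**Theorem 1.4.** *Uniformly over all formulas with $k\to\infty$, the number $I(\mathbf m)$ is within constant factors of*
$$T(\mathbf m)=(2k-1)!!\,[\mathbf z^{\mathbf m}]\,(1-w_2)^{1/2}(1-\Phi)^{-k-1/2}.$$
*Suppose that $\mathbf m/k$ stays in a compact subset of $(0,\infty)^r$. Then there is a unique positive $\mathbf z$ with $\Phi(\mathbf z)<1$ and $z_i\partial_i\Phi=(1-\Phi)m_i/k$ for all $i$. At this point put $y=w_2(\mathbf z)$, $y_2=w_2(\mathbf z^2)$ and $\tau=\sum_{j\ge3}w_j/(j-2)!$. Let $\Sigma$ be the Hessian of $-\log(1-\Phi)$ in the variables $\log z_i$. Then*
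$$I(\mathbf m)\sim\frac{(2k-1)!!\,\sqrt{1-y}}{\sqrt{(2\pi k)^r\det\Sigma}}\cdot\frac{\mathbf z^{-\mathbf m}}{(1-\Phi)^{k+1/2}}\,\exp\Big(\frac{\tau^2+2\tau(y+2y_2-1)}{4(1-y_2)}\Big).$$
*The same statements hold for simple graphs, with the numerator in the exponential replaced by $(2y_2-1)(\tau^2+2\tau(1+y))$.*

Outside the compact range, for instance when $k=o(\sum m_i)$, we obtain only the order of magnitude of $I(\mathbf m)$. Degrees are bounded throughout the paper.

### Methods

We suppress the vertices of degree one and two and count orbits of configurations, as in the work of Bollobás [5] and Wormald [24] on regular graphs. For molecules we use the reduction to a core with attached trees, which also underlies [10].

The main new estimate is Lemma 4.1, a bound on the symmetries that is uniform in the number of leaves and in the amount of subdivision. It shows that the components containing branch vertices keep only as many leaves as is compatible with a bounded automorphism group. This group is then generated by three kinds of local involutions. Two of them are known from the 2-core of the Erdős–Rényi graph; see [23] and the references there. All remaining symmetry lies in paths and cycles. These behave like integer partitions, and they compete with the branch vertices for the vertices of degree two.

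### Outline

Section 2 recalls the results on labelled graphs that we use. Section 3 collects facts on orbits, partitions and compositions. Section 4 contains the decomposition of $\mathsf U$ and the analysis of its symmetries. The main theorems are proved in Section 5.

## 2. The labelled configuration model

The letter $C$ denotes constants that depend only on the degree bound and may change from line to line. We write $(x)_t$ for the falling factorial, and "whp" for "with probability tending to one". To prove uniform statements we pass to subsequences along which all bounded parameters converge.

The *configuration model* attaches a prescribed number of half-edges to each of $h$ vertices and matches them uniformly at random. In this section the degrees are bounded, $h\to\infty$, and the empirical degree distribution converges to the law of a variable $D$ with $\mathbb P(D\ge3)>0$.

**Theorem 2.1** ([6, 16], and [9] for the last claim). *Let $\eta$ be the smallest solution in $[0,1]$ of $\eta=\mathbb E[D\eta^{D-1}]/\mathbb E[D]$, so that $\eta<1$ exactly when $\mathbb E[D(D-2)]>0$. The largest component contains $(\mathbb P(D=j)(1-\eta^j)+o_p(1))h$ vertices of degree $j$. All other components have $o_p(h)$ vertices. If all degrees are at least three, the multigraph is whp connected.*

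**Theorem 2.2** ([4, 8]). *Suppose that the degrees $d_v$ are positive, that $\mathbb P(D=1)>0$, and that*
$$\sum_v d_v(d_v-1)\Big/\sum_v d_v=1+(\lambda+o(1))h^{-1/3}.$$
*Then the largest component has $\Theta_p(h^{2/3})$ vertices and $O_p(1)$ surplus edges. Rescaled by $h^{-1/3}$, it converges in distribution, in the Gromov–Hausdorff sense, to a compact space whose law depends only on $D$ and $\lambda$.*

The limit is a tilted Brownian continuum random tree with finitely many pairs of points identified.

## 3. Combinatorial preliminaries

### 3.1. Orbits

Let a finite group $\Gamma$ act on a finite set $\Omega$. Let $\omega\in\Omega$ be uniform, and let $\Gamma_\omega$ be its stabiliser. By the orbit–stabiliser formula, the number of orbits in an invariant set $\mathcal E$ is
$$\frac{|\Omega|}{|\Gamma|}\,\mathbb E\big[|\Gamma_\omega|\,\mathbf 1_{\mathcal E}\big].\tag{3.1}$$

### 3.2. Partitions

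The number $R(q,r)$ counts the unlabelled graphs that consist of $q$ paths with at least one edge and any number of cycles, and that have $r$ vertices of degree two. It is nondecreasing in $q$. Put
$$\varphi(u,w)=\inf_{s,\xi>0}\big\{ws+u\xi+\operatorname{Li}_2(e^{-\xi})/s\big\},\qquad\varphi(\infty,w)=\pi\sqrt{2w/3}.$$
Szekeres' formula [22] implies that the number of partitions of $j$ into at most $q\ge1$ parts is $\exp(\varphi(q,j)+o(\sqrt j))$, uniformly in $q$. The function
$$f(u,v)=\max_{0\le w\le v}\big\{\varphi(u,w)+\pi\sqrt{2(v-w)/3}\big\}$$
is concave and continuous, also at $u=\infty$, where $f(\infty,v)=2\pi\sqrt{v/3}$.

**Lemma 3.1.** *We always have $R(q,r)\le e^{4\sqrt r}$. As $n_2\to\infty$, the following hold uniformly for $q\ge0$ and $r\le n_2$.*

1. *For $3\le i\le r$ we have $R(q,r-i)\le n_2^Ce^{-i/\sqrt{n_2}}R(q,r)$. In a uniform graph counted by $R(q,r)$, whp all components have $O(\sqrt{n_2}\log n_2)$ vertices.*
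2. *For $r\ge3$ we have $\log R(q,r)=\sqrt{n_2}\,f(q/\sqrt{n_2},r/n_2)+o(\sqrt{n_2})$.*
3. *If $q\ge n_2^{3/4}/4$, then $\log R(q,r)=2\pi\sqrt{r/3}+O(\log n_2)$.*

*Proof.* Evaluating $\prod_i(1-z^i)^{-2}$ at $z=e^{-s}$ gives $R(q,r)\le\exp(rs+\pi^2/(3s))$. Optimising over $s$ proves the first bound.

Let $P(j)$ count the partitions of $j$, and let $P'(j)$ count those with all parts at least three. By the Hardy–Ramanujan formula, $\log P(j)=\pi\sqrt{2j/3}+O(\log(j+2))$. The same holds for $P'(j)$ when $j\ge3$, since merging all parts of size one or two into a largest part is at most $(j+1)^2$-to-one. Hence
$$P'(j)\le n_2^Ce^{-i/\sqrt{n_2}}P'(j+i)\qquad\text{for } i\ge3,\ j+i\le n_2,$$
and likewise for $P$.

The sequence $R(q,\cdot)$ is the convolution of $P'$ with the numbers of partitions into at most $q$ parts. This gives the inequality in (1), and Szekeres' formula gives (2). By deleting a cycle or shrinking a path, we see that a component with $i$ vertices of degree two occurs with probability at most $2R(q,r-i)/R(q,r)$. This completes (1).

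For (3), the partitions of $j\le n_2$ with more than $q$ parts number at most $\sum_{i>q}P(j-i)=o(P(j))$, by conjugation. ∎

### 3.3. Compositions

Let $(\ell_1,\dots,\ell_J)$ be uniform among the nonnegative integer vectors with sum $b$, and put $y=b/(b+J)$.

**Lemma 3.2.**

1. *Fix disjoint classes of indices, and let $u$ be their total size minus their number. The probability that $\ell_i$ is constant on each class is at most $(1-y)^u$.*
2. *Fix $t$, let $J\to\infty$, and write $I=i_1+\dots+i_t$. Then $\mathbb P(\ell_1=i_1,\dots,\ell_t=i_t)$ is at most $(1-y)^t(\frac{1+y}2)^I$. It equals $(1-y)^t(y^I+o(1))$ uniformly for $I=O(1/(1-y))$.*
3. *Let $J\to\infty$ and $b=\Theta(J^2)$, and fix $J^{O(1)}$ sets of indices. Whp each of these sets $S$ satisfies $\sum_{i\in S}\ell_i=(1+o(1))|S|b/J+O(J\log^3J)$.*

*Proof.* For (1), merging each class into one entry is an injection into the vectors with $J-u$ entries. So the probability is at most $(J-1)_u/(b+J-1)_u\le(1-y)^u$.

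The probability in (2) is zero if $I>b$, and otherwise it equals
$$\frac{(J-1)_t}{(b+J-1)_t}\prod_{i=0}^{I-1}\Big(1-\frac{J-1-t}{b+J-1-t-i}\Big).$$
Each factor of the product is at most $(1+y)/2$. For $i=o(b+J)$ it equals $y+o(1-y)$.

For (3), the vector consists of independent geometric variables of mean $b/J$, conditioned on their sum. The conditioning event has probability $J^{-O(1)}$ by Stirling's formula. Now apply Bernstein's inequality and a union bound. ∎

Summing (2) shows that finitely many entries behave like independent geometric variables. In particular, each equality between two entries contributes a factor $(1+o(1))\frac{1-y}{1+y}$, even when $y\to1$.

## 4. Random unlabelled graphs

### 4.1. Combinatorial decomposition

The *branched part* of a graph is the union of its components that contain a branch vertex. The rest consists of paths and cycles.

Take a fixed set of branch vertices with the prescribed degrees, and hence with $M$ half-edges. A *configuration* with parameters $(L,b)$ is specified by three choices:

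- a set of $L$ half-edges, called *legs*;
- a perfect matching of the other half-edges into *links*;
- a nonnegative *length* for each of the $J=(M+L)/2$ legs and links, the lengths having sum $b$.

There are $N(L,b)$ configurations. Each defines a multigraph: end every leg in a leaf, and subdivide every leg and link as often as its length indicates. This multigraph is simple unless some loop has length at most one, or two parallel links both have length zero.

Let $\Gamma$ be the group of permutations of the half-edges that preserve their partition into vertices. Then $|\Gamma|=\gamma$. The orbits of simple configurations correspond to the unlabelled branched parts with $L$ leaves and $b$ vertices of degree two. From now on $\omega$ is a uniform configuration with parameters $(L,b)$, and we write
$$W(L,b)=N(L,b)\,R\big((n_1-L)/2,\,n_2-b\big).$$
By (3.1),
$$u(\mathbf n)=\frac1\gamma\sum_{L,b}W(L,b)\,\mathbb E\big[|\Gamma_\omega|\,\mathbf 1_{\rm simple}\big].\tag{4.1}$$

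### 4.2. Symmetries of a random configuration

The relevant parameter is
$$\kappa=\max\{1,\,L^2/(M+b)\}.$$
Since $J\le M$, we have $L^2(1-y)/M\le\kappa$.

A *pattern* on a set of $s$ half-edges declares $l$ of them to be legs and matches the others into $t=(s-l)/2$ links. It also groups the $l$ legs into classes of size at least two, and requires equal lengths within each class. The prescribed legs and links occur in $\omega$ with probability
$$\frac{(L)_l\,2^t\,((M-L)/2)_t}{(M)_s}\le e^sM^{-s/2}(L^2/M)^{l/2},\tag{4.2}$$
where we used $(M)_s\ge(M/e)^s$. By Lemma 3.2(1), the length constraints contribute a factor of at most $(1-y)^{l/2}$. Therefore
$$\mathbb P(\text{the pattern occurs})\le e^sM^{-s/2}\kappa^{l/2}.\tag{4.3}$$

**Lemma 4.1.** *Let $Y_s$ count the elements of $\Gamma_\omega$ that move exactly $s$ half-edges. For $M\ge C$ and all $L$, $b$ and $s\ge2$,*
$$\mathbb E[Y_s]\le C^s s^{-s/12}\kappa^{\min(s,L)/2}.$$
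*Moreover, $\mathbb E|\Gamma_\omega|\le C\kappa^{11L/24}$.*

*Proof.* Fix $\sigma\in\Gamma$ moving $s$ half-edges. Let it have $a_j$ cycles of length $j\ge2$, and put $c(\sigma)=\sum_j a_j$. If $\sigma$ fixes $\omega$, then each of these cycles consists of legs of equal length, or is matched to itself in the only possible way, or is matched to another $j$-cycle in one of $j$ ways. So one of at most
$$\prod_j\sum_i\binom{a_j}{2i}(2i-1)!!\,j^i\,2^{a_j-2i}\le\prod_j\big(2+\sqrt{ja_j}\big)^{a_j}\le(3\sqrt s)^{c(\sigma)}$$
patterns occurs. By (4.3), the first claim follows once we show that
$$\sum_\sigma s^{c(\sigma)/2}\big(s^{1/12}M^{-1/2}\big)^s\le C^s,\tag{4.4}$$
where the sum is over all $\sigma$ that move $s\le M$ half-edges.

Split $\sigma$ into *blocks*. A block is the restriction of $\sigma$ either to a fixed vertex at which some half-edges move, or to a cycle of $j\ge2$ vertices. Give a block that moves $i$ half-edges in $c$ cycles the weight $s^{c/2}(s^{1/12}M^{-1/2})^i$. The summand in (4.4) is the product of the weights of the blocks. So the sum is at most the exponential of the total weight of all possible blocks.

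There are at most $\Delta!M$ blocks of the first kind. For these $i\ge2$ and $c\le i/2$, so each has weight at most $(s^{1/3}M^{-1/2})^i\le s^{2/3}/M$. Their total weight is $O(s)$.

There are at most $(\Delta!M)^j$ blocks on a cycle of $j$ vertices. If these vertices have degree $d\ge3$, then $i=jd$ and $c\le d$. The weight is then at most $\big(s^{1/2}(s^{1/12}M^{-1/2})^j\big)^d$. The base is at most one, so we may replace $d$ by $3$. The total weight is thus at most
$$s^{3/2}\sum_{j\ge2}\big(\Delta!\,s^{1/4}M^{-1/2}\big)^j=O(s^2/M)=O(s).$$
This proves (4.4).

For the second claim we sum over $s$. The terms with $s\le5L/6$ contribute at most $C\kappa^{5L/12}$. If $s>5L/6$, then $\kappa\le\max(1,L)\le2s$, so $s^{-s/24}\le C^s\kappa^{-\min(s,L)/24}$. Hence $\mathbb E[Y_s]\le C^ss^{-s/24}\kappa^{11L/24}$, which is summable in $s$. ∎

A *corner* is a pair of half-edges at the same vertex. A *defect* of $\omega$ is one of the following:

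- a loop;
- two links of equal length that join a corner to a corner at another vertex;
- a corner formed by two legs of equal length.

Transposing the corners of a defect gives an involution in $\Gamma_\omega$. A defect is *forbidden* if it violates simplicity. Let $X_0$ count the forbidden defects and $X_1$ the others.

**Proposition 4.2.** *Let $M\to\infty$ with $\kappa$ bounded.*

1. *The numbers of defects of the following five kinds are asymptotically independent Poisson variables with the stated means, and their joint moments converge.*

| Defect | Forbidden | Not forbidden |
|---|---|---|
| loop | $\frac{p\nu}{2}(1-y^2)$ | $\frac{p\nu}{2}y^2$ |
| two links | $\frac{p^2\nu^2}{4}(1-y)^2$ | $\frac{p^2\nu^2}{4}\cdot\frac{y^2(1-y)}{1+y}$ |
| two legs | none | $\frac{\nu L^2}{2M}\cdot\frac{1-y}{1+y}$ |

2. *The variables $|\Gamma_\omega|$ are uniformly integrable. Whp the defects are vertex-disjoint and their involutions generate $\Gamma_\omega$, so that $|\Gamma_\omega|=2^{X_0+X_1}$.*
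3. *We have $\mathbb E[|\Gamma_\omega|\mathbf 1_{\rm simple}]=(1+o(1))e^{\Lambda(L,b)}$.*

*Proof.* (1) Consider a union of a fixed number of defects, with $v$ vertices and $s$ half-edges. By (4.3), the expected number of such unions is $O(M^{v-s/2})$. A corner belongs to at most one defect. So if two of the defects share a vertex, then $s\ge2v+1$, and the contribution is $O(M^{-1/2})$.

For vertex-disjoint defects we use the exact probability in (4.2) and Lemma 3.2(2). There are $\nu M/2$ corners. Each link contributes a factor $(p+o(1))/M$, and two corners can be joined in two ways. Each pair of equal legs contributes $(1+o(1))(L/M)^2\frac{1-y}{1+y}$, unless $L$ is bounded, in which case such pairs are negligible. The joint factorial moments therefore converge to the products of the means in the table.

(2) Call $\sigma$ *elementary* if it is a product of transpositions of corners at distinct vertices. The elementary members of $\Gamma_\omega$ are exactly the products of involutions of vertex-disjoint defects.

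If $\sigma$ is not elementary and moves $s$ half-edges at $v$ vertices, then $s\ge2v+1$. For fixed $s$, the expected number of such $\sigma$ in $\Gamma_\omega$ is thus $O(M^{-1/2})$. By Lemma 4.1, $\sum_{s>s_0}\mathbb E[Y_s]$ tends to zero uniformly as $s_0\to\infty$. This identifies $\Gamma_\omega$ whp. It also shows that $|\Gamma_\omega|$ is at most $(1+X_0+X_1)^{s_0}$ plus a variable of arbitrarily small mean. Together with (1), this gives uniform integrability.

(3) By (1) and (2), the expectation is $\exp(\lambda_1-\lambda_0)+o(1)$, where $\lambda_0$ and $\lambda_1$ are the two column sums of the table. Their difference is $\Lambda(L,b)$, which is bounded. ∎

### 4.3. Enumerative properties

**Proposition 4.3.** *There is a constant $K$ such that, as $M\to\infty$, the pairs $(L,b)$ with $\kappa>K$ contribute a vanishing proportion to the sums in both (1.1) and (4.1).*

*Proof.* We have
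$$\frac{N(L+2,b)}{N(L,b)}=\frac{M-L}{(L+1)(L+2)}\cdot\frac{b+J}{J}\le\frac{M+2b}{(L+1)(L+2)}.$$
Let $L_0\in\{0,1\}$ have the parity of $M$. Since $R$ is nondecreasing in $q$, for $\kappa>1$ we obtain
$$W(L,b)\le W(L_0,b)\frac{(M+2b)^{L/2}}{L!}\le W(L_0,b)\Big(\frac{2e^2}{\kappa}\Big)^{L/2}.$$
Here $L\ge\sqrt M$ and $\kappa\le L$, so that $\Lambda(L,b)\le CL$. By Lemma 4.1, the term $(L,b)$ in either sum is at most $W(L_0,b)(C\kappa^{-1/24})^L$. For large $K$ and $\kappa>K$, this is at most $2^{-L}W(L_0,b)$. Summing over $L\ge\sqrt M$ gives $o(W(L_0,b))$. On the other hand, the term $(L_0,b)$ has order $W(L_0,b)$ in both sums, by Proposition 4.2. ∎

Let $(L,b)$ now also denote the parameters of the branched part of $\mathsf U$. Formula (3.1) and Propositions 4.2 and 4.3 have two consequences.

**(A)** Whp $\kappa\le K$. Also, whp $(L,b)$ avoids any given set that carries a vanishing proportion of $\sum W(L,b)$.

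**(B)** Given $(L,b)$, the branched part is distributed as $\omega$ weighted by $|\Gamma_\omega|\mathbf 1_{\rm simple}$. The paths and cycles are independent of it and uniform. For $\kappa\le K$, every property that holds whp for $\omega$ holds whp for the branched part.

Finally, we have $R(q,0)=1$, and $N(L,b-1)/N(L,b)=b/(b+J-1)$. So for $M\ge6$ and $0\le r\le n_2$, Lemma 3.1 gives
$$W(L,n_2-r)\le W(L,n_2)\exp\Big(4\sqrt r-\frac{rM}{3(n_2+M)}\Big).\tag{4.5}$$

## 5. Proof of the main theorems

**Proof of Theorem 1.1.** Formula (1.1) follows from (4.1) and Propositions 4.2 and 4.3.

For (1.2), let $n_2=O(M)$. By Proposition 4.3 we may assume that $L=O(\sqrt M)$. By (4.5), the terms with large $r=n_2-b$ are uniformly negligible. For fixed $r$ and $y=2n_2/(M+2n_2)$, Stirling's formula gives
$$N(L,n_2-r)=\sqrt2\Big(\frac Me\Big)^{M/2}\binom{n_2+M/2-1}{n_2}\frac{(M+2n_2)^{L/2}}{L!}\exp\Big(\frac{L^2}{4(M+2n_2)}-\frac{L^2}{2M}\Big)\big(y^r+o(1)\big).$$
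Put $x=\sqrt{M+2n_2}$. The sum of $x^L/L!$ over $L$ of one parity is asymptotic to $e^x/2$, and it is concentrated on $L\sim x$. There the exponential factor is $\exp(-1/4-n_2/M+o(1))$, and $\Lambda=\Lambda_0+o(1)$. Since $(n_1-L)/2\to\infty$, the sum over $r$ becomes $\sum_rR(\infty,r)y^r$. This is the reciprocal of the denominator in (1.2). ∎

**Proof of Theorem 1.2.** Given the set of legs, the links of $\omega$ form a configuration model, whose degrees we call *reduced*. The legs are sampled without replacement. So the number of vertices of degree $i$ and reduced degree $j$ is
$$n_i\,\mathbb P(\operatorname{Bin}(i,1-L/M)=j)+O_p(\sqrt M).$$

(1) By (A), whp $L^2\le K(M+n_2)=o(M^2)$. For fixed $\delta>0$ and $r\ge\delta(n_2+M)$, the exponent in (4.5) is eventually at most $-\sqrt r$. Hence $n_2-b=o_p(n_2+M)$.

The limiting reduced degrees are at least three. By Theorem 2.1, one component of $\omega$ contains all but $o_p(M)$ branch vertices, and thus all but $o_p(J)$ legs and links. The lengths are exchangeable and independent of the matching, so this component has total length $(1-o_p(1))b$. Since $n-n_1=\Theta(n_2+M)$, the claim follows from (B).

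(2) Let $b\ge\delta n_2$ and $b'=\lfloor b/2\rfloor$. Then $N(L,b)\le3^MN(L,b')$, so Lemma 3.1(1) gives
$$W(L,b)\le3^Mn_2^Ce^{-\delta\sqrt{n_2}/2}\,W(L,b').$$
As $M=o(\sqrt{n_2})$, statement (A) shows that the branched part has $o_p(n_2)$ vertices. The paths and cycles are small by Lemma 3.1(1).

(3) Write $L=\ell\sqrt{n_2}$ and $b=\beta n_2$. On $0\le\ell\le\min(a,c)$, $0<\beta\le1$, define
$$F(\ell,\beta)=\ell-\ell\log\ell-\frac{c-\ell}2\log(c-\ell)+\frac{c+\ell}2\log\frac{2\beta}{c+\ell}+f\Big(\frac{a-\ell}2,1-\beta\Big).\tag{5.1}$$
By Stirling's formula and Lemma 3.1(2),
$$\log W(L,b)=\log M!+M+\sqrt{n_2}\,F(\ell,\beta)+o(\sqrt{n_2}).\tag{5.2}$$
The terms of order $\sqrt{n_2}\log n_2$ coming from legs, links and lengths cancel here. The estimate is uniform for $\beta\ge\delta$, except that for $n_2-b\le2$ it may be only an upper bound. Pairs with $\beta<\delta$ are negligible for small $\delta$, because $N$ increases with $b$, $R\le e^{4\sqrt{n_2}}$, and $F\to-\infty$ as $\beta\to0$.

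The function $F$ is strictly concave. Indeed, $-\ell\log\ell$ is strictly concave, the fourth term is jointly concave and strictly concave in $\beta$, and the other terms are concave. Let $(\ell_*,\beta_*)$ be the unique maximiser, and define
$$p=p(a,c)=1-\ell_*/c.$$
We have $p>0$, since the slope in $\ell$ tends to $-\infty$ as $\ell\to c$. There are only polynomially many pairs $(L,b)$. So by (A), $(\ell,\beta)\to(\ell_*,\beta_*)$ in probability.

For $a=\infty$, put $t=2\beta/(c+\ell)$. The stationarity equations are $\ell^2=(c-\ell)t$ and $1-\beta=\pi^2t^2/3$. They give $t=c(1-p)^2/p$ and $\beta=c(1-p/2)t$, and hence $\psi(p)=c^{-2}$.

We now apply Theorem 2.1 to the reduced degrees. Here $\eta$ is the smallest solution of
$$\eta=\sum_i\varrho_i(1-p+p\eta)^{i-1},$$
and $\eta<1$ if and only if $p\lim\nu>1$. Among the vertices of a given reduced degree, membership in the largest component is exchangeable. So this component has $\frac12Mp(1-\eta^2)+o_p(M)$ links and $M(1-p)(1-\eta)+o_p(M)$ legs, while every other component has $o_p(M)$ of each. Lemma 3.2(3), Lemma 3.1(1) and (B) now give
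$$\frac{|\mathcal C_1|}{n_2}\longrightarrow\beta_*\,\frac{p(1-\eta^2)+2(1-p)(1-\eta)}{2-p}$$
in probability. ∎

**Proof of Theorem 1.3.** Let $c_n=M/\sqrt{n_2}$, and let $p_n$ solve $\psi(p_n)=c_n^{-2}$. Since $\psi'<0$, the hypothesis gives $p_n\nu=1+(\lambda'+o(1))n_2^{-1/6}$ for a constant $\lambda'$.

By Lemma 3.1(3), estimate (5.2) holds with error $O(\log n_2)$ if we take $a=\infty$ and $c=c_n$ in (5.1). The Hessian of $F$ at its maximiser is negative definite. So by (A), whp
$$|1-L/M-p_n|\le n_2^{-1/4}\log n_2.$$
In addition, $b/(J\sqrt{n_2})$ converges in probability to a positive constant.

Fix a sequence of such pairs $(L,b)$ with $\kappa\le K$, and consider $\omega$. Its reduced degrees $d'_v$ satisfy
$$\frac{\sum_v d'_v(d'_v-1)}{\sum_v d'_v}=(1-L/M)\nu+O_p(M^{-1/2})=1+(\lambda'+o_p(1))n_2^{-1/6}.$$
Discard the vertices of reduced degree zero. The number $h$ of remaining vertices is asymptotic to a constant times $\sqrt{n_2}$. A positive proportion of them have reduced degree one, because $\lim p_n\in(0,1/2]$. So Theorem 2.2 applies.

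The largest component of the links has $\Theta_p(n_2^{1/3})$ vertices and $O_p(1)$ surplus. In particular it contains $O_p(h^2)$ simple paths. Apply Lemma 3.2(3) to these paths, to all components, and to all single legs and links. This has three consequences:

- The largest subdivided component has $\Theta_p(n_2^{5/6})$ vertices.
- A distance $d$ between branch vertices of $\mathcal C_*$ becomes $(1+o_p(1))db/J+O_p(\sqrt{n_2}\log^3n_2)$ after subdivision, uniformly over all pairs.
- Every vertex of $\mathcal C_*$ is within distance $O_p(\sqrt{n_2}\log^3n_2)$ of a branch vertex.

Since $h^{1/3}b/J$ is asymptotic to a constant times $n_2^{2/3}$, the asserted limit holds for $\omega$. The claim about $|\mathcal C_1|$ transfers to $\mathsf U$ by (B) and Lemma 3.1(1).

It remains to transfer the limit law. By (B) and Proposition 4.2, it suffices to show that $n_2^{-2/3}\mathcal C_*$ is asymptotically independent of $(X_0,X_1)$. By the method of moments, it is enough that its limit law is unchanged when we condition on a fixed number of given vertex-disjoint defects.

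Under this conditioning, remove the half-edges of these defects. Given their lengths, what remains is a uniform configuration with $O(1)$ fewer half-edges. Its total length is $(1-o_p(1))b$, by Lemma 3.2(2). So the argument above applies to it and gives the same limit. The neighbourhood of each affected vertex converges to a critical branching process, which dies out. Its component therefore has $O_p(1)$ branch vertices, and whp restoring the defects does not change $\mathcal C_*$. ∎

**Proof of Theorem 1.4.** *Step 1: decomposition.* Let $k\ge1$. Repeatedly delete the leaves of a molecule, and then suppress the vertices of degree two. The result is its *kernel*, a connected multigraph of minimum degree at least three. The molecule is recovered from two kinds of decorations:

- A kernel vertex of degree $j$ carries an atom and a multiset of pendant trees. These decorations are counted by $w_j$.
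- A kernel edge carries a sequence of decorations counted by $w_2$. The sequence is reversed when the edge is reversed.

Suppose the kernel has $v_j$ vertices of degree $j$, and put $v=\sum_jv_j$. It then has $k+v$ edges. Apply (3.1) to the decorated configurations without legs, for each choice of $(v_j)$. The sum of the factors $|\Omega|/|\Gamma|$ is the coefficient of $\mathbf z^{\mathbf m}$ in
$$\sum_{(v_j)}\frac{(2k+2v-1)!!}{(1-w_2)^{k+v}}\prod_{j\ge3}\frac{w_j^{v_j}}{v_j!\,j!^{\,v_j}}=\frac{(2k-1)!!}{(1-w_2)^k}\Big(1-\frac{\Phi-w_2}{1-w_2}\Big)^{-k-1/2}.\tag{5.3}$$
We need not impose $\sum_j(j-2)v_j=2k$. It is forced by the coefficient extraction, since every monomial $\mathbf z^{\mathbf a}$ of $w_j$ has $\sum_i(d_i-2)a_i=j-2$. The identity is the binomial series; compare [17] for labelled graphs. The coefficient equals $T(\mathbf m)$, and therefore
$$I(\mathbf m)=T(\mathbf m)\,\mathbb E\big[|\Gamma_\omega|\,\mathbf 1\{\omega\text{ is connected and has no loop with empty sequence}\}\big].\tag{5.4}$$
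Here $(v_j)$ is drawn according to its contribution to $T(\mathbf m)$. Given $(v_j)$, the matching is uniform and independent of the decorations.

Decorations can only shrink the stabiliser, and $M\ge2k$. So Lemma 4.1 with $L=b=0$ bounds the expectation from above. By Proposition 4.2 and Theorem 2.1, the kernel is simple and connected with probability bounded away from zero. This proves the first claim, for simple graphs as well.

*Step 2: the point $\mathbf z$.* We show that the set of positive $\mathbf z$ with $\Phi(\mathbf z)<1$ is open. This set is the domain of convergence of $G=1/(1-\Phi)$.

Take such a $\mathbf z$, so that $y=w_2(\mathbf z)<1$ and $A(\mathbf z)<\infty$. Let $z_*$ be the largest weight of a monovalent element. For $d_i\ge2$, the monomial $z_iz_*^{d_i-2}$ occurs in $w_2$. Hence a tree counted by $A$ with $t$ atoms of valence at least two has weight at most $z_*y^t$. Such a tree has $O(t+1)$ atoms. It follows that the finitely many series $A(\mathbf z^j)$, $j\ge2$, that appear in the definitions converge in a neighbourhood of $\mathbf z$.

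Write the equation for $A$ as $A=\Psi(\mathbf z,A)$, treating these series as part of $\Psi$. The derivative of $\Psi$ in its second argument is $y<1$. So some $\alpha$ slightly larger than $A(\mathbf z)$ satisfies $\Psi(\mathbf z,\alpha)<\alpha$, and $\Phi$ remains below one when $A(\mathbf z)$ is replaced by $\alpha$. Both inequalities persist for $\mathbf z'$ near $\mathbf z$. Induction on the height of the trees gives $A(\mathbf z')\le\alpha$, and thus $\Phi(\mathbf z')<1$.

The support of $G$ is a semigroup containing $0$. It contains $\mathbf e_i+j\mathbf e_{i'}$ whenever $d_{i'}=1$ and $0\le j\le d_i-2$. It therefore generates $\mathbb Z^r$, and its convex hull is the cone $\{\mathbf a\ge0:\sum_i(d_i-2)a_i\ge0\}$. For an exponential family with open domain and full-dimensional support, the mean map is a diffeomorphism onto the interior of the convex hull of the support [2, Ch. 9]. So $\mathbf z$ exists, is unique, and stays in a compact subset of the domain.

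Multiplying the equations for $\mathbf z$ by $d_i-2$ and summing gives $\sum_{j\ge2}(j-2)w_j/j!=1-\Phi$. Equivalently,
$$\sum_{j\ge3}\frac{w_j}{(j-1)!}=1-y.\tag{5.5}$$

*Step 3: the asymptotic formula.* Evaluate the left side of (5.3) at $\mathbf z$ and normalise it to a probability measure. Under this measure:

- $v$ is negative binomial with shape $k+1/2$;
- the kernel degrees are independent, with probabilities proportional to $w_j/j!$;
- the $k+v$ sequences are independent, and each given sequence has probability $1-y$ times its weight.

By the right side of (5.3), the total formula is distributed as a sum of $k$ independent aperiodic vectors with mean $\mathbf m/k$ and covariance $\Sigma$, plus an independent tight vector. By the local limit theorem, it equals $\mathbf m$ with probability asymptotic to $((2\pi k)^r\det\Sigma)^{-1/2}$. Thus $T(\mathbf m)$ is asymptotic to the factor in front of the exponential in the theorem.

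Conditioning on this event yields the law of $(v_j)$ and of the decorations in (5.4). Deviations of empirical frequencies have exponentially small probability, so the laws of large numbers survive the conditioning. By (5.5), the parameter $\nu$ of the kernel is therefore $\tau/(1-y)+o_p(1)$. By exchangeability, the sequences on finitely many given edges are asymptotically independent, with the law above.

Now apply Proposition 4.2 to the undecorated kernel. Its loops and double edges are asymptotically independent Poisson, with means $\nu/2$ and $\nu^2/4$, and whp their involutions generate its stabiliser. The involution of a loop preserves the decorations exactly when the sequence is a palindrome. The involution of a double edge does so exactly when the two sequences agree.

Palindromes have total weight $(1+y)/(1-y_2)$, and pairs of equal sequences have total weight $1/(1-y_2)$. So the three relevant counts have the following limiting means:

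- loops with empty sequence: $\tau/2$;
- loops with a nonempty palindrome: $\dfrac{\tau(y+y_2)}{2(1-y_2)}$;
- double edges with equal sequences: $\dfrac{\tau^2}{4(1-y_2)}$.

Objects of the first kind are excluded in (5.4), and each object of the other two kinds doubles $|\Gamma_\omega|$. The kernel is whp connected and $|\Gamma_\omega|$ is uniformly integrable. So the expectation in (5.4) is asymptotic to
$$\exp\Big(-\frac\tau2+\frac{\tau(y+y_2)}{2(1-y_2)}+\frac{\tau^2}{4(1-y_2)}\Big),$$
as claimed.

For simple graphs, we exclude loops with at most one decoration and double edges with two empty sequences. These have total mean $\lambda_0=\tau(1+y)/2+\tau^2/4$. The remaining symmetric loops and double edges have total mean $\lambda_0y_2/(1-y_2)$. The exponent is then $\lambda_0(2y_2-1)/(1-y_2)$, which completes the proof. ∎
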